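\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{url}

\setlist[enumerate,1]{topsep=5pt,itemsep=0pt,label=(\alph*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\LR}{L{:}R}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CM}[1]{C\langle #1\rangle}
\newcommand{\switch}{\textsc{Switchable}}

\begin{document}

\title{Short proofs of ergodicity and rapid mixing\\ for the switch chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two principal results of Dyer and M\"uller on the switch Markov
chain for perfect matchings. The first is that a graph is hereditarily ergodic
exactly when it is switchable, and the second is that the chain mixes rapidly on
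quasimonotone graphs. We give short, self-contained proofs of both. For the
first, we list all the matchings that the chain can reach on an obstructing
cycle. For the second, we obtain canonical paths by walking a king across a
chessboard of possible chords. This also lowers the bound on the mixing time from
$O(n^7\log n)$ to $O(n^6\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In~\cite{DyeMul19}, Dyer and M\"uller studied a Markov chain on the perfect
matchings of a graph, the \emph{switch chain}, which exchanges two edges at each
step. The chain is due to Diaconis, Graham and Holmes~\cite{DiGrHo01}, and Dyer,
Jerrum and M\"uller~\cite{DyJeMu17} had analysed it for bipartite graphs. Two
results of~\cite{DyeMul19} carry that analysis over to general graphs. The
largest hereditary class on which the chain is ergodic is the class of
\emph{switchable} graphs \cite[Thm.~1]{DyeMul19}, and the mixing time is
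$O(n^7\log n)$ on the subclass of \emph{quasimonotone} graphs
\cite[Sec.~3.3]{DyeMul19}.

The second result is proved by appeal to the analysis of monotone graphs
in~\cite[Sec.~3]{DyJeMu17}, and that is where its difficulty lies. There, a
solution of the mountain climbing problem has to be converted into a procedure
for switching an alternating cycle, whose intermediate states must then be
controlled and encoded. (Mountain climbing had been applied to a different chain
in~\cite{BhRaVV08}.) We know of no later simplification. More recent work
includes that of Kang and Legrand-Duchesne~\cite{KanLeg26}, who obtain ergodicity
and rapid mixing from a bound on the minimum degree.

In this paper, we prove both results from first principles. The only facts that
we quote are two textbook statements about eigenvalues, given in
section~\ref{sec:switch}.

In section~\ref{sec:ergodicity} we characterise hereditary ergodicity. For
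sufficiency we use the two reductions of~\cite{DyeMul19}, in a shorter induction.
For necessity, the proof in~\cite{DyeMul19} follows the chords and switches of a
changing Hamilton cycle. We simply write down a component of the transition
graph. It is generated by independent switches, as in an example given
in~\cite[Sec.~2]{DyeMul19}.

In section~\ref{sec:quasimon} we prove rapid mixing. We retain the outline of the
earlier work. Each alternating cycle is treated in its own bipartition, as
in~\cite{DyeMul19}. We advance along its two halves together, as
in~\cite{DyJeMu17}, and we encode by a complementary matching, following Jerrum
and Sinclair~\cite{JerSin89}. The simplification is to steer by matchings which
are each determined by one chord of the cycle. Then there are no invariants to
maintain, a parity argument supplies the route, and the encoding is a single
formula. The count that results is smaller by a factor of order $n$.

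\subsection{Notation and definitions}\label{sec:notation}

Throughout, $G=(V,E)$ is a simple graph on $n$ vertices, and $\Omega$ is its set
of perfect matchings. If $X,Y\in\Omega$, their symmetric difference $X\oplus Y$
consists of disjoint even cycles. For a cycle $C$, we write $G[C]$ for the
subgraph induced by its vertices, and $|C|$ for its length. For a bipartition
$L,R$ of $V$, the graph $G[\LR]$ retains only the edges between $L$ and $R$.

Let $C$ be an even cycle. Its \emph{alternating bipartition} places its vertices
in $L$ and $R$ by turns. A \emph{chord} is an edge of $G[C]$ which is not in $C$.
It is \emph{odd} if it joins $L$ to $R$, and \emph{even} otherwise.

Suppose $pq\in E$ joins the two sides of this bipartition. Deleting $p$ and $q$
from $C$ leaves at most two paths, each with an even number of vertices. So
$G[C]$ has a unique perfect matching that consists of $pq$ and edges of $C$, and
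we denote it by $\CM{pq}$. If $a\notin\{p,q\}$ is next to $p$ or $q$ on $C$, then
$\CM{pq}$ necessarily matches $a$ to its other neighbour on $C$.

\subsection{Approximate counting and the switch chain}\label{sec:switch}

Perfect matchings can be counted approximately in randomized polynomial time in
bipartite graphs~\cite{JeSiVi04} and, according to a recent
preprint~\cite{OpenAI26}, in all graphs. Those algorithms sample from larger,
weighted state spaces. The attraction of the switch chain is that it never
leaves~$\Omega$.

A \emph{switch} replaces two edges of a perfect matching (the \emph{old} edges)
by the other two edges of a 4-cycle through them (the \emph{new} edges). One step
of the chain from $M\in\Omega$ is as follows.

\begin{enumerate}[label=(\arabic*)]
\item[] \textbf{Switch chain}
\item Pick $v,v'\in V$ independently and uniformly, and let $u,u'$ be their
  partners in $M$.
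\item If $uv$ and $u'v'$ are distinct, and $u'v$ and $uv'$ are both in $E$,
  switch the first two edges for the second two. If not, stay at $M$.
\end{enumerate}

Each switch arises from four ordered pairs of vertices, so has probability
$4/n^2$. Thus the transition matrix $P$ is symmetric. Let
$1=\lambda_1\geq\lambda_2\geq\cdots$ be its eigenvalues. The choice $v=v'$ gives
$P(M,M)\geq1/n$, so every eigenvalue is at least $-1+2/n$. The \emph{mixing time}
$\tau(\varepsilon)$ is the number of steps needed, from the worst start, to come
within variation distance $\varepsilon$ of the uniform distribution on $\Omega$.

We will use two standard facts about a symmetric chain with $|\Omega|\geq2$
(see~\cite[Chs.~12 and~13]{LevPer17}). First,
\begin{equation}\label{eq:gap}
  1-\lambda_2\ =\ \min_f\
  \frac{|\Omega|\sum_{X,Y}P(X,Y)\,(f(X)-f(Y))^2}{\sum_{X,Y}(f(X)-f(Y))^2}\,,
\end{equation}
where $f$ ranges over the nonconstant real functions on $\Omega$. Second, if
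$\gamma>0$ and $|\lambda_i|\leq1-\gamma$ for all $i\geq2$, then
\begin{equation}\label{eq:mix}
  \tau(\varepsilon)\ \leq\
  \big\lceil\gamma^{-1}\ln(|\Omega|/\varepsilon)\big\rceil .
\end{equation}

\section{Ergodicity of the switch chain}\label{sec:ergodicity}

The \emph{transition graph} $\cG(G)$ has vertex set $\Omega$, with two matchings
adjacent when one switch takes one to the other. We call $G$ \emph{ergodic} if
$\cG(G)$ is connected or empty, and \emph{hereditarily ergodic} if all its
induced subgraphs are ergodic.

An even cycle $C$ is the union of two perfect matchings $X,Y$ of $G[C]$. An
\emph{even switch} of $C$ is a switch in $X$, or in $Y$, whose new edges are even
chords. So it replaces $ab,cd$ by $ac,bd$, where $a,c\in L$ and $b,d\in R$.
Removing $ab$ and $cd$ from $C$ leaves a path $P_1$ from $b$ to $c$ and a path
$P_2$ from $d$ to $a$, and all four edges of the switch join $P_1$ to $P_2$. Any
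further edge between $P_1$ and $P_2$ is a \emph{crossing chord} of the switch.
The hereditary class \switch\ of~\cite{DyeMul19} consists of the graphs in which
each even cycle of length at least six has either an odd chord, or an even switch
with a crossing chord.

\begin{theorem}[Dyer and M\"uller]\label{thm:ergodic}
The hereditarily ergodic graphs are exactly the graphs in \switch.
\end{theorem}

\begin{proof}
Let $G\in\switch$. By induction on $n$, its proper induced subgraphs are ergodic.
So \emph{two perfect matchings which share an edge are connected in $\cG(G)$}, as
we see by deleting the ends of that edge. Now take distinct $X,Y\in\Omega$. If
$X\cup Y$ is disconnected, then using $X$ on one component and $Y$ on the others
gives a matching which shares an edge with both. So we may suppose that $X\cup Y$
is a Hamilton cycle $C$, and that $n\geq6$, since otherwise one switch suffices.

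If $C$ has an odd chord $pq$, then $\CM{pq}$ shares an edge with both $X$ and
$Y$, since it matches one neighbour of $p$ on $C$ by an edge of $X$, and the
other by an edge of $Y$. If not, there is an even switch, in $X$ say, with an
even crossing chord. Performing it gives a matching $X'$ such that
$X'\cup Y=P_1\cup P_2\cup\{ac,bd\}$ is again a Hamilton cycle. Its alternating
bipartition comes from that of $C$ by interchanging $L$ and $R$ on $P_1$. So the
crossing chord is now odd, and the previous case connects $X'$ to $Y$.

Conversely, let $C=X\cup Y$ be an even cycle of length at least six, with no odd
chord, and no even switch that has a crossing chord. We work in $G[C]$, and first
observe that
\begin{equation}\label{eq:nothird}
  \text{if $ab,cd\in X$ are distinct, with $a,c\in L$, then $ad$ and $cb$ are
  not both edges.}
\end{equation}
For neither can be a chord, and if both were in $C$ then $C$ would be a 4-cycle.

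Let $\cA$ be the set of matchings obtained from $X$ by performing any number of
vertex-disjoint even switches of $C$. These use only chords and edges of $X$, so
$X\in\cA$ and $Y\notin\cA$. Hence $G[C]$ is not ergodic, provided that no switch
leaves $\cA$.

So consider a switch in $M\in\cA$, on a 4-cycle $Q$. If both old edges are in
$X$, then by~\eqref{eq:nothird} it is one more even switch, disjoint from those
already performed. Otherwise some old edge, $ac$ say, was created by an even
switch which replaced $ab,cd$ by $ac,bd$. The cycle $Q$ passes between the paths
$P_1,P_2$ of that switch along $ac$, and it must pass back. There is no crossing
chord, so it does so along $ab$, $cd$ or $bd$. Thus $Q$ contains $b$ or $d$, and
the second old edge is $bd$. By~\eqref{eq:nothird} the new edges are $ab,cd$, so
we have merely undone the earlier switch. In both cases we remain in $\cA$.
\end{proof}

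\section{Rapid mixing and quasimonotone graphs}\label{sec:quasimon}

\subsection{Quasimonotone graphs}

A bipartite graph with sides $L,R$ is \emph{monotone} if the sides can be
linearly ordered so that each non-isolated $x\in L$ has an interval
$[\alpha(x),\beta(x)]$ of $R$ as its neighbourhood, where $\alpha$ and $\beta$
are nondecreasing. We call $G$ \emph{quasimonotone} if $G[\LR]$ is monotone for
each bipartition $L,R$ of $V$. We need only the following well known properties,
of which the first is the \emph{strong ordering} property of~\cite{SpBrSt87}.

\begin{lemma}\label{lem:order}
In a monotone graph, ordered as above,
\begin{enumerate}
\item if $xy$ and $x'y'$ are edges, with $x<x'$ in $L$ and $y>y'$ in $R$, then so
  are $xy'$ and $x'y$;
\item every 6-cycle has a chord joining two opposite vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $\alpha(x)\leq\alpha(x')\leq y'<y\leq\beta(x)\leq\beta(x')$.
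For (b), let $x<x'<x''$ be the vertices of the cycle in $L$. Let $y$ be the
vertex opposite $x'$, and $y'$ a vertex next to $x'$. Then $x'y$ is an edge, by
applying (a) to $xy,\,x'y'$ if $y'<y$, and to $x'y',\,x''y$ if $y'>y$.
\end{proof}

\subsection{A chessboard lemma}

The next lemma is a form of Steinhaus's chessboard theorem~\cite{KuSoTu00}, whose
relevance to mountain climbing is noted in~\cite{Surowk93}. We prove it by
following a boundary, as Gale~\cite{Gale79} did for the game of Hex. Recall that
a king moves between squares which share a side or a corner.

\begin{lemma}\label{lem:king}
Let each square of a rectangular board be \emph{low}, \emph{high} or \emph{good}.
Suppose that no low square shares a side with a high square, that the bottom row
and right column contain no low square, and that the top row and left column
contain no high square. Then a king can walk from the bottom left square to the
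top right square, using only good squares, and none of them twice.
\end{lemma}

\begin{proof}
Regard the sides of the squares as the edges of a grid graph. Add together,
modulo 2, the perimeters of all low squares and the path formed by the left and
top borders of the board. Call the resulting edges \emph{walls}. Only the bottom
left and top right corners meet an odd number of walls, so a path of walls joins
these two points.

A wall either separates a low square from one which is not low, or lies on the
left or top border of the board, beside a square which is not low. By hypothesis,
the square which is not low cannot be high. So each wall is a side of a good
square. Consecutive walls on the path have a common point, so their good squares
are equal or a king's move apart. This gives a walk between the two corner
squares, from which we remove any repetitions.
\end{proof}

\subsection{Switching a cycle}\label{sec:cycle}

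From now on, $G$ is quasimonotone. For each even cycle $C$ we fix, once and for
all, a bipartition $L,R$ of $V$ which alternates on $C$, and a monotone ordering
of $G[\LR]$. The least and greatest vertices of $L$ on $C$ divide $C$ into two
paths of even length.

Let $X,Y\in\Omega$, and let $C$ be a cycle of $X\oplus Y$. Write the two paths as
\[
  p_0,p_1,\ldots,p_k\qquad\text{and}\qquad q_0,q_1,\ldots,q_l,
\]
where $p_0=q_0$ is the least vertex and $p_k=q_l$ is the greatest, and name them
so that $p_0p_1\in X$. Then $p_{k-1}p_k\in Y$, since $k$ is even.

The \emph{board} has columns $p_1,p_3,\ldots,p_{k-1}\in R$, from left to right,
and rows $q_0,q_2,\ldots,q_l\in L$, from bottom to top. A square $(p,q)$ with
$pq\in E$ represents the matching $\CM{pq}$. In particular, the bottom left
square represents $X\cap C$, and the top right square represents $Y\cap C$.

A \emph{witness} for such a square is a pair $(p',q')$ such that $pp'$ and $qq'$
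are distinct edges of $C$, and $p'q'\in E$. Witnesses are what we will need for
the encoding.

\begin{lemma}\label{lem:board}
A king can walk from the bottom left square of the board to the top right, using
only squares $(p,q)$ for which $pq\in E$ and a witness exists, and none of them
twice.
\end{lemma}

\begin{proof}
Call $(p,q)$ \emph{low} if
\begin{equation}\label{eq:low}
  p'<q\ \text{ for both edges $pp'$ of $C$},\qquad
  p<q'\ \text{ for both edges $qq'$ of $C$}.
\end{equation}
Call it \emph{high} if all four inequalities are reversed, and \emph{good} if it
is neither low nor high.

The squares $(p_i,q)$ and $(p_{i+2},q)$ both compare $p_{i+1}$ with $q$, and the
squares $(p,q_j)$ and $(p,q_{j+2})$ both compare $p$ with $q_{j+1}$. So a low
square cannot share a side with a high one. In the bottom row $q$ is least, and
in the right column some $p'$ is greatest, so these squares are not low. In the
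top row $q$ is greatest, and in the left column some $p'$ is least, so these
squares are not high. Thus Lemma~\ref{lem:king} gives a walk on good squares.

Now let $(p,q)$ be good. If $pq$ is an edge of $C$, take $p'=q$, and let $q'$ be
the other neighbour of $q$ on $C$. This is a witness. Otherwise, each comparison
in~\eqref{eq:low} is between distinct vertices, and they do not all go the same
way. So some comparison of the first kind disagrees with some comparison of the
second kind. That is, there are edges $pp',qq'$ of $C$ with $p'<q$ and $p>q'$, or
with $p'>q$ and $p<q'$. By Lemma~\ref{lem:order}(a), both $pq$ and $p'q'$ are in
$E$.
\end{proof}

It remains to turn the king's moves into switches.

\begin{lemma}\label{lem:cycle}
There is a sequence of at most $|C|^2/4$ switches in $G[C]$ from $X\cap C$ to
$Y\cap C$ with the following property. To each switch we can assign a square
$(p,q)$, with $pq\in E$ and a witness $(p',q')$, so that
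\begin{enumerate}
\item the matching just before or just after the switch is $\CM{pq}$, and
\item $p$ or $p'$ is one of the four vertices of the switch.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the walk of Lemma~\ref{lem:board}. The board has
$\frac k2(\frac l2+1)\leq kl/2\leq|C|^2/8$ squares, so we may use two switches
for each move.

For a horizontal move from $(p,q)$ to $(p^+,q)$, let $a$ be the vertex between
$p$ and $p^+$ on the first path. Then $\CM{pq}$ contains $pq$ and $ap^+$, and
switching these for $pa$ and $p^+q$ gives $\CM{p^+q}$. Likewise, for a vertical
move to $(p,q^+)$, let $b$ be the vertex between $q$ and $q^+$ on the second
path, and switch $pq,\,bq^+$ for $qb,\,pq^+$. Either switch involves $p$, and we
assign $(p,q)$ to it.

For a diagonal move to $(p^+,q^+)$, define $a$ and $b$ in the same way. Then
$(p,a,p^+,q^+,b,q)$ is a 6-cycle in $G[\LR]$. By Lemma~\ref{lem:order}(b), one of
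$p^+q$, $pq^+$ and $ab$ is an edge. If $p^+q$ or $pq^+$ is an edge, go through
that square by a horizontal and a vertical move. The first switch involves $p$,
and the second involves $p^+$. If $ab$ is an edge, switch $ap^+,\,bq^+$ for
$ab,\,p^+q^+$, and then $pq,\,ab$ for $pa,\,qb$. This gives $\CM{p^+q^+}$. Both
switches involve $a$, and we use $(a,b)$ as the witness for both $(p,q)$ and
$(p^+,q^+)$. In each case, assign $(p,q)$ to the first switch and $(p^+,q^+)$ to
the second.
\end{proof}

\begin{example}
Let $L=\{1,2,3,4\}$ and $R=\{\bar1,\bar2,\bar3,\bar4\}$, with $i$ adjacent to
$\bar j$ when $|i-j|\leq1$. Let $C$ have the two paths $1,\bar1,2,\bar3,4$ and
$1,\bar2,3,\bar4,4$. The board is
\[
  \begin{array}{c|cc}
    4 & \text{low}  & \text{good}\\
    3 & \text{low}  & \text{good}\\
    1 & \text{good} & \text{high}\\ \hline
      & \bar1 & \bar3
  \end{array}
\]
The king moves diagonally, using the chord $ab=2\bar2$, and then vertically. The
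matchings visited are $\{1\bar1,2\bar3,3\bar2,4\bar4\}$,
$\{1\bar1,2\bar2,3\bar3,4\bar4\}$, $\{1\bar2,2\bar1,3\bar3,4\bar4\}$ and
$\{1\bar2,2\bar1,3\bar4,4\bar3\}$.
\end{example}

\subsection{Rapid mixing of the switch chain}\label{sec:rapidmixing}

Fix a numbering of $V$. The \emph{canonical path} from $X$ to $Y$ switches the
cycles of $X\oplus Y$ by Lemma~\ref{lem:cycle}, in order of their lowest numbered
vertices. It has at most $n^2/4$ switches. We give each of them the \emph{label}
$(Z,p,p')$, where $p,p'$ are as in Lemma~\ref{lem:cycle}, and $Z\in\Omega$ is the
matching at the end of the switch specified in part~(a). Thus $Z$ contains
$X\cap Y$, and it agrees with $Y$ on the earlier cycles, with $\CM{pq}$ on the
current cycle $C$, and with $X$ on the later cycles.

\begin{lemma}\label{lem:encode}
Any given label occurs on the canonical paths of at most $|\Omega|$ ordered pairs
$(X,Y)$.
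\end{lemma}

\begin{proof}
Suppose $(Z,p,p')$ occurs for $(X,Y)$, with square $(p,q)$ and witness $(p',q')$.
Counting edges with multiplicity, define $Z'$ by
\begin{equation}\label{eq:encode}
  Z+Z'\ =\ X+Y-pp'-qq'+pq+p'q'.
\end{equation}
The edges of $Z-pq$ belong to $X+Y$ and avoid $p$ and $q$, while $pp'$ and $qq'$
are distinct edges of $X+Y$. So $Z'-p'q'$ has no negative multiplicity. The right
side of~\eqref{eq:encode} has degree two at every vertex, so $Z'$ is a perfect
matching, and it contains $p'q'$.

We claim that the label and $Z'$ determine $(X,Y)$. We find $q$ as the partner of
$p$ in $Z$, and $q'$ as the partner of $p'$ in $Z'$. Then~\eqref{eq:encode} gives
$X+Y$, and hence $X\cap Y$ and the ordered cycles of $X\oplus Y$. The current
cycle $C$ is the one through $p$. On each other cycle, $Z$ shows which edges
belong to $X$. Finally, $C$ determines its two paths, and $p_0,\ldots,p_k$ is the
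one containing $p$. Since $p_0p_1\in X$, this identifies $X\cap C$.
\end{proof}

\begin{theorem}\label{thm:mixing}
On a quasimonotone graph with $n$ vertices and at least two perfect matchings,
the switch chain has $1-\lambda_2\geq2/n^5$, and
\[
  \tau(\varepsilon)\ \leq\
  \Big\lceil\frac{n^5}{2}\Big(\frac n2\ln n+\ln\frac1\varepsilon\Big)\Big\rceil .
\]
In particular, the mixing time $\tau(1/4)$ is $O(n^6\log n)$.
\end{theorem}

\begin{proof}
Consider an edge of $\cG(G)$, and the labels $(Z,p,p')$ that it can receive. By
Lemma~\ref{lem:cycle}, there are two choices for $Z$, and at most $8n$ for
$(p,p')$, since $p$ or $p'$ is among four given vertices. By
Lemma~\ref{lem:encode}, the edge lies on at most $16n|\Omega|$ canonical paths.

We finish by the usual argument for canonical paths~\cite{Sincla92}. For
nonconstant $f:\Omega\to\mathbb{R}$, let $D$ be the sum of $(f(W)-f(W'))^2$ over
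the edges $WW'$ of $\cG(G)$. Erase any loops from the canonical paths, and apply
the Cauchy--Schwarz inequality along each of them. This gives
\[
  \sum_{X,Y}(f(X)-f(Y))^2\ \leq\ \frac{n^2}{4}\cdot16n|\Omega|\cdot D
  \ =\ 4n^3|\Omega|D .
\]
The numerator in~\eqref{eq:gap} is $8|\Omega|D/n^2$, so $1-\lambda_2\geq2/n^5$.
All eigenvalues are at least $-1+2/n$, so~\eqref{eq:mix} applies with
$\gamma=2/n^5$. Since $|\Omega|\leq n^{n/2}$, the bound follows.
\end{proof}

Monotone graphs and unit interval graphs are
quasimonotone~\cite[Sec.~3.2]{DyeMul19}. So Theorem~\ref{thm:mixing} covers both
classes, and in particular it gives a new proof of the main result
of~\cite{DyJeMu17}.

\begin{thebibliography}{99}

\bibitem{BhRaVV08}
N.~Bhatnagar, D.~Randall, V.~Vazirani and E.~Vigoda,
Random bichromatic matchings,
\emph{Algorithmica} \textbf{50} (2008), 418--445.

\bibitem{DiGrHo01}
P.~Diaconis, R.~Graham and S.~Holmes,
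Statistical problems involving permutations with restricted positions,
in \emph{State of the Art in Probability and Statistics},
IMS Lecture Notes Monograph Series \textbf{36} (2001), 195--222.

\bibitem{DyJeMu17}
M.~Dyer, M.~Jerrum and H.~M\"uller,
On the switch Markov chain for perfect matchings,
\emph{J. ACM} \textbf{64}(2) (2017). arXiv:1501.07725.

\bibitem{DyeMul19}
M.~Dyer and H.~M\"uller,
Counting perfect matchings and the switch chain,
\emph{SIAM J. Discrete Math.} \textbf{33} (2019), 1146--1174.
Numbering is that of arXiv:1705.05790.

\bibitem{Gale79}
D.~Gale,
The game of Hex and the Brouwer fixed-point theorem,
\emph{Amer. Math. Monthly} \textbf{86} (1979), 818--827.

\bibitem{JerSin89}
M.~Jerrum and A.~Sinclair,
Approximating the permanent,
\emph{SIAM J. Comput.} \textbf{18} (1989), 1149--1178.

\bibitem{JeSiVi04}
M.~Jerrum, A.~Sinclair and E.~Vigoda,
A polynomial-time approximation algorithm for the permanent of a matrix with
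nonnegative entries,
\emph{J. ACM} \textbf{51} (2004), 671--697.

\bibitem{KanLeg26}
R.~J.~Kang and C.~Legrand-Duchesne,
Dirac's theorem and the switch geometry of perfect matchings,
arXiv:2604.17911, 2026.

\bibitem{KuSoTu00}
W.~Kulpa, L.~Socha and M.~Turza\'nski,
Steinhaus chessboard theorem,
\emph{Acta Univ. Carolin. Math. Phys.} \textbf{41}(2) (2000), 47--50.

\bibitem{LevPer17}
D.~A.~Levin and Y.~Peres,
\emph{Markov Chains and Mixing Times}, 2nd edition,
American Mathematical Society, 2017.

\bibitem{OpenAI26}
OpenAI,
A fully polynomial randomized approximation scheme for perfect matchings in
general graphs, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{Sincla92}
A.~Sinclair,
Improved bounds for mixing rates of Markov chains and multicommodity flow,
\emph{Combin. Probab. Comput.} \textbf{1} (1992), 351--370.

\bibitem{SpBrSt87}
J.~Spinrad, A.~Brandst\"adt and L.~Stewart,
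Bipartite permutation graphs,
\emph{Discrete Appl. Math.} \textbf{18} (1987), 279--292.

\bibitem{Surowk93}
W.~Sur\'owka,
A discrete form of Jordan curve theorem,
\emph{Ann. Math. Sil.} \textbf{7} (1993), 57--61.

\end{thebibliography}

\end{document}
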